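# Minimal graphs over polygons with half-strips: a short proof of Mazet's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Attach a half-strip to each edge of an immersed polygonal disk. Mazet proved that the resulting domain carries a minimal graph with boundary values $+\infty$ and $-\infty$ on the two sides of each half-strip, and that it is unique up to vertical translation. We obtain this graph by minimizing one convex functional, built explicitly from the helicoid. The proof uses neither the Jenkins–Serrin theorem nor lines of divergence. It applies to every compact flat surface with polygonal boundary.

## 1. Introduction

For $p\in\mathbb R^2$ put $W(p)=\sqrt{1+|p|^2}$ and $T(p)=p/W(p)$, and write $Tu=T(\nabla u)$. A *solution* is a $C^2$ function satisfying the minimal surface equation $\operatorname{div}Tu=0$.

Let $P$ be a compact connected flat surface whose boundary consists of geodesic edges of lengths $a_1,\dots,a_r$. The interior angles at the vertices may be any positive numbers. To the $i$-th edge glue the half-strip
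$$S_i=[0,\infty)\times[0,a_i]$$
along $\{0\}\times[0,a_i]$, in either direction. Let $\Omega$ be the interior of the resulting flat surface. We use coordinates $(x,y)$ in each half-strip.

**Theorem.** *There is a solution $u$ on $\Omega$ such that, in each $S_i$ and for every $x_*>0$,*
$$u\to-\infty\ \text{ at }(x_*,0),\qquad u\to+\infty\ \text{ at }(x_*,a_i).\tag{1}$$
*Any two such solutions differ by a constant.*

The main theorem of Mazet [M1, §5] is the case in which $P$ is an immersed polygonal disk with vertices $P_1,\dots,P_r$, and $(0,a_i),(0,0)\in S_i$ are glued to $P_i,P_{i+1}$ respectively. His half-lines $L_i^+$ and $L_{i+1}^-$ are the sides $y=a_i$ and $y=0$ of $S_i$.

### Previous work

Mazet first extends the Jenkins–Serrin theorem [JS] to compact immersed domains and applies it to truncations of $\Omega$. He then proves that an arbitrary sequence of solutions can diverge only along geodesics, and excludes these lines of divergence case by case. His uniqueness proof uses the gradient estimate and the flux lemma of [JS].

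For disks, existence also follows by conjugation from the classification of Cosín and Ros [CR]. That classification rests on a compactness and covering argument in a moduli space of minimal surfaces.

I know of no other proof of this theorem. Later work on related problems uses lines of divergence [M2, MRR] or geometric measure theory [EM]. There is also an older variational theory of infinite boundary values, based on generalized solutions [G].

### What is new

We minimize the area integrand minus its linearization at a reference slope. This slope is that of a helicoid on each half-strip, and is zero on most of $P$. A translate of the same helicoid provides a competitor of finite energy. The functional controls $\int|\nabla u|$ on every compact set, so no divergence can occur. A single elementary inequality then gives both the boundary values and uniqueness.

No infinite boundary value problem is solved as an intermediate step, and no inscribed polygons are examined. The argument also removes three of Mazet's hypotheses: that $P$ is simply connected, that it immerses isometrically in the plane, and that the signs alternate at the vertices.

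Sections 2–5 contain the whole proof. Section 6 is a supplement, giving a short derivation of Mazet's application to the Plateau problem at infinity.

Several underlying ideas are classical. Auxiliary vector fields of length less than one appear in Finn's work on capillarity [F]. Replacing a minimizing sequence by solutions on disks is a standard way to prove Dirichlet's principle. The link between infinite boundary values and maximal flux goes back to [JS]; see [M1, AF] for converses. Uniqueness through the monotonicity of $T$ is used in [JS, CK]. We prove the forms of these ideas that we need.

### Tools

Besides the maximum principle, we use two textbook facts.

**(A)** On a closed Euclidean disk $\overline D$, any smooth boundary values are attained by a solution in $C^2(\overline D)$ [GT, Chapter 11].

**(B)** Solutions are smooth. A uniformly bounded sequence of solutions on an open disk has a subsequence converging in $C^2_{\rm loc}$ to a solution [GT, Chapter 16].

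Since $W$ is strictly convex and $T=\nabla W$,
$$(T(p)-T(q))\cdot(p-q)>0\qquad\text{for }p\ne q.\tag{2}$$
Define
$$B(p,q)=W(p)-W(q)-T(q)\cdot(p-q)=W(p)-\frac{1+p\cdot q}{W(q)}.$$
This function is $2$-Lipschitz in $p$, and
$$B(p,q)\ge(1-|T(q)|)\,|p|-1,\qquad B(p,q)\ge\frac{|p-q|^2}{2W(p)W(q)^2}.\tag{3}$$
The first inequality is immediate. The second follows from
$$W(p)^2W(q)^2-(1+p\cdot q)^2=|p-q|^2+\det(p,q)^2$$
by factoring the left side.

## 2. Infinite boundary values as a flux inequality

In a half-strip, let $\beta_u=u_y/W(\nabla u)<1$ be the second component of $Tu$.

**Lemma 1.** *A solution $u$ on $(0,\infty)\times(0,a)$ tends to $-\infty$ at every point $(x_*,0)$ with $x_*>0$ if and only if*
$$\int_0^\infty\bigl(1-\beta_u(x,b)\bigr)\,dx\le 2b\qquad\text{for all }b\in(0,a).\tag{4}$$

*Proof.* Suppose $u$ has these boundary values. Let $R=(x_0,x_1)\times(0,b)$ with $x_0>0$, and add a constant to $u$ so that $u\ge0$ on the top side of $R$. For $M>0$ put
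$$f=\min\{1,(1+u/M)^+\}.$$
Then $f=1$ on the top side and $f=0$ near the bottom side. Since $Tu\cdot\nabla u=W-1/W\ge u_y-1$, we have $Tu\cdot\nabla f\ge f_y-1/M$ almost everywhere. The two vertical sides have total length $2b$, so the divergence theorem gives
$$\int_{x_0}^{x_1}\beta_u(x,b)\,dx+2b\ \ge\ \int_R Tu\cdot\nabla f\ \ge\ (x_1-x_0)\Bigl(1-\frac bM\Bigr).$$
Letting $M\to\infty$, and then $x_0\to0$ and $x_1\to\infty$, proves (4).

Conversely, assume (4). Fix $x_*>0$ and $0<\ell<\min(x_*,a)$, and put $\lambda=\pi/(2\ell)$. On $Q=(x_*-\ell,x_*+\ell)\times(0,\ell)$ consider Scherk's solution
$$s=M+\frac1\lambda\log\frac{\sin\lambda y}{\cos\lambda(x-x_*)},$$
where $M$ exceeds the maximum of $u$ on the top side of $Q$. Put $f=\arctan\bigl((u-s)^+\bigr)$ and $Q_\delta=Q\cap\{y>\delta\}$. Then $f$ vanishes on the top side of $Q_\delta$. It also vanishes near the vertical sides, where $s\to+\infty$. Hence
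$$\int_{Q_\delta}(Tu-Ts)\cdot\nabla f=\int_{Q\cap\{y=\delta\}}f\,(\beta_s-\beta_u)\,dx\le\frac\pi2\int_0^\infty\bigl(1-\beta_u(x,\delta)\bigr)\,dx\le\pi\delta.$$
By (2), the integrand on the left is nonnegative, and is positive where $\nabla f\ne0$. Letting $\delta\to0$ shows that $f$ is constant, hence zero. So $u\le s$ on $Q$, and $s\to-\infty$ at $(x_*,0)$. ∎

Applying the lemma also to $-u(x,a-y)$, we see that (1) is equivalent to
$$\int_0^\infty\bigl(1-\beta_u(x,y)\bigr)\,dx\le2\min(y,a_i-y)\qquad(0<y<a_i).\tag{5}$$
Since $|Tu-(0,1)|^2\le2(1-\beta_u)$, inequality (5) implies
$$Tu-(0,1)\in L^2(S_i).\tag{6}$$

## 3. A Dirichlet principle

**Lemma 2.** *Let $\xi$ be a locally bounded measurable vector field on $\Omega$ such that $X=T(\xi)$ is weakly divergence-free. Suppose that*
$$E(g)=\int_\Omega B(\nabla g,\xi)$$
*is finite for some locally Lipschitz function $g$. Then there is a solution $u$ on $\Omega$ such that*
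$$\int_\Omega(Tu-X)\cdot\nabla\phi=0\tag{7}$$
*for every locally Lipschitz $\phi$ with $\nabla\phi\in L^1(\Omega)$.*

Note that $\phi$ need not vanish at $\partial\Omega$.

*Proof.* Let $m\ge0$ be the infimum of $E$ over all locally Lipschitz functions, and let $(g_n)$ be a minimizing sequence. We may take each $g_n$ smooth. Indeed, mollification with a partition of unity changes $\nabla g_n$ arbitrarily little in $L^1(\Omega)$, and $B$ is Lipschitz in its first argument.

Fix a Euclidean disk $D\Subset\Omega$. By (A), there is a solution $v_n$ on $\overline D$ with $v_n=g_n$ on $\partial D$. Integrate the identity
$$B(p,\xi)=B(q,\xi)+B(p,q)+(T(q)-X)\cdot(p-q)$$
over $D$, with $p=\nabla g_n$ and $q=\nabla v_n$. The last term integrates to zero, because $Tv_n-X$ is divergence-free and $g_n-v_n$ vanishes on $\partial D$. Thus
$$\int_DB(\nabla g_n,\xi)=\int_DB(\nabla v_n,\xi)+\int_DB(\nabla g_n,\nabla v_n).\tag{8}$$
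Replacing $g_n$ by $v_n$ in $D$ cannot lower $E$ below $m$. Therefore
$$\int_DB(\nabla g_n,\nabla v_n)\le E(g_n)-m\to0.\tag{9}$$

Since $\sup_D|X|<1$, identity (8) and the first inequality in (3) bound $\int_D|\nabla g_n|$ and $\int_D|\nabla v_n|$ uniformly in $n$. By integration in polar coordinates, each $v_n$ has uniformly bounded oscillation on some concentric circle in $D\setminus\frac12D$. By the maximum principle, the same bound holds on $\frac12D$. By (B), a subsequence of $(v_n)$ converges in $C^2$ on the closure of $D'=\frac14D$, up to additive constants, to a solution $v$. The second inequality in (3), Cauchy–Schwarz and (9) now give
$$\Bigl(\int_{D'}|\nabla g_n-\nabla v_n|\Bigr)^2\le\int_{D'}B(\nabla g_n,\nabla v_n)\cdot\int_{D'}2W(\nabla g_n)W(\nabla v_n)^2\longrightarrow0.$$
Hence $\nabla g_n\to\nabla v$ in $L^1(D')$.

Cover $\Omega$ by countably many such disks $D'$ and take a diagonal subsequence. Normalize $g_n$ to have mean zero on one of the disks. By Poincaré's inequality and connectedness, $g_n$ converges in $W^{1,1}_{\rm loc}(\Omega)$ to a function $u$. On each $D'$, this function differs from the corresponding $v$ by a constant, so $u$ is a solution.

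Fatou's lemma gives $E(u)=m$. Differentiating $E(u+t\phi)$ at $t=0$ gives (7); the difference quotients of the integrand are dominated by $2|\nabla\phi|$. ∎

## 4. Existence

Consider one half-strip, of width $a$. Put $\kappa=\pi/a$ and $\sigma=\sin\kappa y$. For $c\ge0$, $x>-c$ and $0<y<a$, define
$$h_c=-(x+c)\cot\kappa y,\qquad \rho_c=\sqrt{\kappa^2(x+c)^2+\sigma^2}.$$
The graph of $h_c$ is part of a helicoid. Direct calculation gives
$$W(\nabla h_c)=\frac{\rho_c}{\sigma^2},\qquad Th_c=\frac{\bigl(-\sigma\cos\kappa y,\ \kappa(x+c)\bigr)}{\rho_c}=\frac1\kappa\bigl(-\partial_y\rho_c,\ \partial_x\rho_c\bigr).\tag{10}$$
In particular, $Th_c$ is divergence-free and tangent to the level curves of $\rho_c$.

**The reference field.** For large $c$, the level curve $\rho_c=\kappa c$ joins the corners $(0,0)$ and $(0,a)$ through the region $x<0$. Together with the edge $x=0$, it bounds the cap
$$\{-c<x\le0,\ \ 0<y<a,\ \ \rho_c>\kappa c\}.$$
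In this cap $\kappa^2|x|(2c-|x|)<\sigma^2$, so $|x|\le\min(y,a-y)^2/c$. The cap therefore lies in an isosceles triangle on the edge whose base angles tend to zero as $c\to\infty$. All angles of $P$ are positive, so we can fix $c$ so large that the $r$ caps embed disjointly in $P$.

Set $\xi=\nabla h_c$ on each half-strip and its cap, and $\xi=0$ on the rest of $\Omega$. This field is locally bounded in $\Omega$. The field $X=T(\xi)$ is smooth and divergence-free off the $r$ level curves. Along these curves its normal component vanishes from both sides. Hence $X$ is weakly divergence-free.

**A competitor of finite energy.** Let $g=h_0$ on each half-strip and $g=0$ on $P$. This function is locally Lipschitz in $\Omega$, because $h_0=0$ when $x=0$. On $P$ we have $B(0,\xi)\le1$.

On a half-strip, put $\mu=\kappa^2x(x+c)+\sigma^2$. Then
$$1+\nabla h_0\cdot\nabla h_c=\frac{\mu}{\sigma^4},\qquad \rho_0^2\rho_c^2-\mu^2=\kappa^2c^2\sigma^2,$$
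and so
$$B(\nabla h_0,\nabla h_c)=\frac{\rho_0\rho_c-\mu}{\sigma^2\rho_c}=\frac{\kappa^2c^2}{\rho_c(\rho_0\rho_c+\mu)}\le\frac{\kappa^2c^2}{\rho_0\,\rho_c^2}.$$
The right side is $O(x^{-3})$ at infinity, is $O(1/d)$ at distance $d$ from either corner, and is bounded elsewhere. Thus $E(g)<\infty$, and Lemma 2 provides a solution $u$ satisfying (7).

**Boundary values.** In a half-strip, let $R=(x_0,x_1)\times(0,b)$ with $x_0>0$ and $0<b<a$. Let $\Gamma$ be the union of its top and vertical sides, with outward normal $\nu$. In (7) take
$$\phi=\min\{1,\operatorname{dist}(\cdot,\Gamma)/\varepsilon\}\ \text{ on }R,\qquad \phi=0\ \text{ on }\Omega\setminus R.$$
This is admissible because the bottom side of $R$ lies outside $\Omega$. The field $Tu-X$ is bounded and continuous in the open half-strip, so letting $\varepsilon\to0$ gives
$$\int_\Gamma Tu\cdot\nu=\int_\Gamma X\cdot\nu.$$
By (10), $X$ is smooth and divergence-free on $\overline R$ and equals $(0,1)$ on the bottom side. Hence the right side is $x_1-x_0$, and
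$$x_1-x_0=\int_\Gamma Tu\cdot\nu\le\int_{x_0}^{x_1}\beta_u(x,b)\,dx+2b.$$
This proves (4). By Lemma 1, $u\to-\infty$ on the side $y=0$.

Since $-h_c(x,a-y)=h_c(x,y)$, the same argument applies to $-u(x,a-y)$. It shows that $u\to+\infty$ on the side $y=a$. Thus $u$ satisfies (1).

## 5. Uniqueness

Let $u$ and $v$ be solutions satisfying (1). Put $Z=Tu-Tv$ and $f=\arctan(u-v)$. Then $\operatorname{div}Z=0$ and $|Z|\le2$. By (6), $Z\in L^2(\Omega)$.

For small $\delta>0$, let $\Omega_\delta\subset\Omega$ consist of $P$ with the sectors of radius $\delta$ at its vertices removed, together with the narrower half-strips $[0,\infty)\times[\delta,a_i-\delta]$. Its boundary consists of circular arcs of total length $O(\delta)$ and $2r$ half-lines. On each half-line,
$$|Z\cdot\nu|\le(1-\beta_u)+(1-\beta_v),$$
and by (5) the right side has integral at most $4\delta$. Therefore $\int_{\partial\Omega_\delta}|Z\cdot\nu|=O(\delta)$.

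Let $\eta=1$ on $P$ and $\eta=(1-\delta x)^+$ on the half-strips. Then $\|\nabla\eta\|_{L^2}^2=\delta\sum a_i$. The divergence theorem applied to $\eta fZ$ gives
$$\int_{\Omega_\delta}\eta\,Z\cdot\nabla f\le\frac\pi2\Bigl(\int_{\partial\Omega_\delta}|Z\cdot\nu|+\|Z\|_{L^2}\|\nabla\eta\|_{L^2}\Bigr)=O(\sqrt\delta).$$
By (2), $Z\cdot\nabla f$ is nonnegative, and is positive where $\nabla u\ne\nabla v$. Letting $\delta\to0$ gives $\nabla u=\nabla v$ on $\Omega$. The Theorem is proved. ∎

## 6. Supplement: the Plateau problem at infinity

Mazet uses his theorem to reprove the following existence result of Cosín and Ros. His deduction requires a regularity theorem at the vertices and estimates of the total curvature. We replace both by the observation that one holomorphic function is proper.

**Corollary ([CR]).** *Let $P$ be an immersed polygonal disk with developing map $\varphi$ and vertices $P_1,\dots,P_r$, and put $w_i=\varphi(P_{i+1})-\varphi(P_i)$. There is a complete Alexandrov-embedded minimal surface of genus zero and finite total curvature with $r$ embedded ends whose fluxes, in cyclic order, are $2(w_i,0)$.*

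In addition to standard complex analysis, we use two known criteria.

- Suppose the Weierstrass forms of a minimal immersion of a finitely punctured compact surface are meromorphic, with maximal pole order two at each puncture. Then the immersion is complete, has finite total curvature, and has embedded ends [JM].
- Such a surface with horizontal ends is Alexandrov-embedded if it is *strongly symmetric* [CR]. This means that reflection in $\{x_3=0\}$ induces an isometric involution whose fixed set is the preimage of that plane, and that the vertical component of a unit normal is positive above the plane and negative below it.

*Proof.* Glue the half-strips as in Mazet's case, and orient $\Omega$ so that their coordinates are positively oriented. Extend $\varphi$ to $\overline\Omega$ as a local isometry. Let $u$ be given by the Theorem.

*The conjugate function.* Define $\Psi$ by $d\Psi=(u_y\,dx-u_x\,dy)/W$. It is $1$-Lipschitz and extends to $\overline\Omega$. By (5), $\Psi-x$ is constant on each infinite side of $S_i$. The difference of the two constants is $\int_0^{a_i}\Psi_y\,dy$. By (6) this is square-integrable in $x$, so it is zero. We may therefore normalize $\Psi$ to equal $x$ on all infinite sides.

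Letting $t\to\infty$ in $\Psi(x,y)\ge t-\sqrt{(t-x)^2+y^2}$ gives $\Psi\ge x$ on each half-strip. The function $F=u+i\Psi$ is holomorphic on the suitably oriented graph of $u$. By the minimum principle, $\Psi>0$ in $\Omega$. The graph is thus conformally the unit disk $\mathbb D$. Let $\Phi:\mathbb D\to\Omega$ be the corresponding diffeomorphism.

*Properness.* We have $|F|\to\infty$ at the open sides and at infinity, and $\operatorname{Im}F\to0$ at the vertices. Hence $G=F\circ\Phi$ is a proper holomorphic map from $\mathbb D$ to the upper half-plane. It is therefore a Möbius transform of a finite Blaschke product. In particular, $G$ is rational and its poles are simple and lie on the unit circle. On the open arcs between the poles, $G$ is real and $G'\ne0$.

As $z$ approaches such an arc, $G(z)$ has a finite real limit, so $\Phi(z)$ can accumulate only at vertices. By connectedness, $\Phi$ tends to a single vertex along each arc.

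*Each vertex comes from exactly one arc.* Let $U\subset\Omega$ be a small sector at $P_i$, cut off by a circular arc $\gamma$. Along $\gamma$, $u$ runs from $-\infty$ to $+\infty$. So $\Phi^{-1}(\gamma)$ is a crosscut of $\mathbb D$ ending at poles, and $\Phi^{-1}(U)$ is one of its sides.

Let $J$ be the part of the unit circle bounding that side. It contains no pole other than the ends of the crosscut, since $\Psi$ is bounded on $U$. It is not reduced to a pole, since $u$ has zeros tending to $P_i$, along which $F\to0$. Thus $J$ is the closure of exactly one arc, as claimed.

This bijection respects cyclic order, since $\Phi$ maps radii ending on the arcs to paths from $\Phi(0)$ to the vertices that meet only at $\Phi(0)$. Let $\zeta_i$ be the pole between the arcs of $P_i$ and $P_{i+1}$.

*The Weierstrass forms.* Put $H=(\varphi\circ\Phi,\,u\circ\Phi)$ and $\omega_k=2\partial H_k$, so that $\omega_3=dG$. The harmonic functions $H_1,H_2$ are constant on each arc. By Schwarz reflection, $\omega_1,\omega_2$ extend holomorphically to $\widehat{\mathbb C}\setminus\{\zeta_1,\dots,\zeta_r\}$.

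Since $|\varphi|\le C+\Psi$, the functions $H_1,H_2$ and their reflections are $O(|z-\zeta_i|^{-1})$ near $\zeta_i$. By the gradient estimate for harmonic functions, $\omega_1,\omega_2$ have poles of order at most two there. The pole of $\omega_3$ has order exactly two. The three forms have no common zero: inside the circle because $H$ parametrizes a graph, outside by reflection, and on the arcs because $G'\ne0$.

Let $Y=\operatorname{Im}\int(\omega_1,\omega_2,\omega_3)$, with $Y_3=\operatorname{Im}G$. The components $Y_1,Y_2$ extend from $\mathbb D$ by even reflection, so $Y$ is single-valued. By the first criterion, $Y$ is a complete minimal immersion of finite total curvature with $r$ embedded ends.

Up to a sign independent of $i$, the flux at $\zeta_i$ is the period of $dH$ around $\zeta_i$. Its vertical component is zero. The half-loop in $\mathbb D$ and its reflection each contribute $w_i$ to the horizontal component. After replacing $Y$ by $-Y$ if necessary, the flux is $2(w_i,0)$.

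Finally, $z\mapsto1/\bar z$ induces reflection in $\{x_3=0\}$, and $Y_3$ vanishes exactly on the circle. On $\mathbb D$, the Gauss map of $Y$ is that of the graph of $u$, so it is never horizontal. Thus $Y$ is strongly symmetric, and the second criterion applies. ∎

## References

[AF] S. Akamine and H. Fujino, *Duality of boundary value problems for minimal and maximal surfaces*, arXiv:1909.00975.

[CK] P. Collin and R. Krust, *Le problème de Dirichlet pour l'équation des surfaces minimales sur des domaines non bornés*, Bull. Soc. Math. France 119 (1991).

[CR] C. Cosín and A. Ros, *A Plateau problem at infinity for properly immersed minimal surfaces with finite total curvature*, Indiana Univ. Math. J. 50 (2001).

[EM] M. Eichmair and J. Metzger, *Jenkins–Serrin-type results for the Jang equation*, arXiv:1205.4301.

[F] R. Finn, *Existence and non existence of capillary surfaces*, Manuscripta Math. 28 (1979).

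[G] E. Giusti, *Generalized solutions for the mean curvature equation*, Pacific J. Math. 88 (1980).

[GT] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[JM] L. P. Jorge and W. H. Meeks III, *The topology of complete minimal surfaces of finite total Gaussian curvature*, Topology 22 (1983).

[JS] H. Jenkins and J. Serrin, *Variational problems of minimal surface type II. Boundary value problems for the minimal surface equation*, Arch. Rational Mech. Anal. 21 (1966).

[M1] L. Mazet, *The Dirichlet problem for the minimal surfaces equation and the Plateau problem at infinity*, J. Inst. Math. Jussieu 3 (2004); arXiv:math/0303199.

[M2] L. Mazet, *The Plateau problem at infinity for horizontal ends and genus 1*, arXiv:math/0312080.

[MRR] L. Mazet, M. M. Rodríguez and H. Rosenberg, *The Dirichlet problem for the minimal surface equation, with possible infinite boundary data, over domains in a Riemannian surface*, arXiv:0806.0498.
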